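# Simulation of affine programs with analytic discrete ODEs: short proofs of the characterisations of FPTIME and FPSPACE over the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Bournez characterised the real functions computable in polynomial time, and those computable in polynomial space, by algebras of discrete ordinary differential equations (ODEs) built on $\tanh$. We give a simpler, self-contained proof. For time, all the programming is done in exact arithmetic, with affine assignments and sign tests. One error estimate turns the program into an analytic ODE, and a median handles the inputs on which the tests are unreliable. The result for space follows from the result for time by two scalar recurrences.

## 1. Introduction

Implicit complexity looks for descriptions of complexity classes that mention no machine. Cobham's description of polynomial time [9] uses a recursion with explicit bounds. Bournez and Durand [7] replaced these bounds by a linearity condition on finite difference equations, also called discrete ODEs. Blanc and Bournez [3] carried this approach to real functions and to space complexity, with $\tanh$ in place of the sign function.

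Their algebra for time is
$$\mathbb{LDL}^\circ=\Big[\mathbf 0,\mathbf 1,\pi_i^k,\ell,+,-,\tanh,\tfrac x2,\tfrac x3\ ;\ \text{composition, linear length ODE}\Big],$$
the closure of the listed functions under the listed operations. Here the $\pi_i^k$ are projections and $\ell$ is binary length. Adding the robust linear ODE scheme gives $\mathbb{RLD}^\circ$. A bar denotes the further addition of the effective limit operation $\mathit{ELim}$. Section 2 defines these operations.

If all values of $f:\mathbb N^k\to\mathbb R$ are at distance less than $1/4$ from $\mathbb N$, rounding them gives the *discrete part* of $f$. We write $\operatorname{DP}(\mathcal C)$ for the set of discrete parts of functions of $\mathcal C$.

**Theorem 1.1** (Polynomial time [3, Theorems 1.3 and 1.4]). *A function $f:\mathbb N^k\times\mathbb R^d\to\mathbb R$ is in $\mathbf{FPTIME}$ iff it is in $\overline{\mathbb{LDL}^\circ}$. A function $f:\mathbb N^k\to\mathbb N$ is in $\mathbf{FPTIME}$ iff it is in $\operatorname{DP}(\mathbb{LDL}^\circ)$.*

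**Theorem 1.2** (Polynomial space [3, Theorems 1.5 and 1.6]). *The same holds for $\mathbf{FPSPACE}$ and $\mathbb{RLD}^\circ$.*

We also recover the normal form of [3]: one use of $\mathit{ELim}$, applied last, is enough. The function $x/3$ is never needed.

The original proof builds analytic versions of the fractional part, integer part, parity, halving, conditionals and look-up tables, each with its own error bound. It simulates a Turing machine on a Cantor-like set, rounding at every step. It then converts between this set and numbers in both directions, and glues local approximations with an adaptive barycentre. We replace these constructions by three steps.

1. Reading the input, running the machine and writing the output form a single *exact* program, whose tests stay away from zero. Such a program can be made analytic all at once, by one ODE with no rounding.
2. This works unless an input coordinate is close to an integer. Among $2d+1$ shifts of the input, a majority avoid this, so the median of the results is correct.
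3. For space, no second analytic simulation is needed. The time theorem supplies the successor function on configurations, and one real variable follows it.

**More on related works.** The algebras and the theorems come from [3], which extends [1, 2]. Its constructions are adapted to continuous ODEs in [4]. Related dynamical characterisations of primitive recursion, and of P and PSPACE, appear in [5, 6].

Several of our ingredients are known in other settings. Affine programs are a variant of the addition machines of Floyd and Knuth [10]. Simulating machines by piecewise affine maps is classical [12, 15], as is replacing a threshold by a steep sigmoid. Medians of shifted approximations are used for ReLU networks by Lu, Shen, Yang and Zhang [13], and the form with $2d+1$ diagonal shifts appears in Nagler [14]. Lemma 5.1 is a standard fact of computable analysis [11]. Viewing polynomial space as a long clocked sequence of polynomial time steps is in the spirit of Cai and Furst [8]. Our contribution is the resulting proof, which uses no lemma of [3].

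**Organisation of the article.** Section 2 gives the definitions and Section 3 the few functions we need. Section 4 simulates Turing machines, and Section 5 passes to real arguments. Section 6 treats space. Section 7 proves the converse inclusions and concludes. Theorem 1.1 does not depend on Section 6.

## 2. Some concepts from discrete ODEs and computable analysis

We write $\|\cdot\|$ for the sup norm. We take $\ell(0)=0$, and put $\ell(y)=\ell(\lceil\|y\|\rceil)$ for a real tuple $y$. Polynomials used as bounds have coefficients in $\mathbb N$.

Each argument of a function ranges over $\mathbb N$ or $\mathbb R$. Only $\mathbb N$-valued functions may be substituted for arguments of the first kind. Vector-valued functions are treated componentwise.

A machine computes $f:\mathbb N^k\times\mathbb R^d\to\mathbb R$ in the following sense [11]. It receives $m\in\mathbb N^k$, a precision $n$, and an oracle for $x\in\mathbb R^d$. The oracle answers a query $j$ with a point of $2^{-j}\mathbb Z^d$ within $2^{-j}$ of $x$. The machine returns an integer within $1$ of $2^nf(m,x)$.

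The function is in $\mathbf{FPTIME}$ (resp. $\mathbf{FPSPACE}$) if the time (resp. space) used is polynomial in $n+\ell(m,x)$. Oracle answers and the output are counted. Hence, in both classes, the queries and $\ell(f(m,x))$ are polynomially bounded.

**Definition 2.1.** A *$\tanh$-polynomial* is an expression formed from variables and integers with $+,-,\times,\tanh$. A vector $u$ of such expressions is *essentially linear* in $z$ if $u=A\cdot z+B$, where the entries of $A$ and $B$ are $\tanh$-polynomials in which $z$ occurs only under $\tanh$.

Induction on expressions gives the following fact.

> **(L)** For each $\tanh$-polynomial there is a constant $c$ such that, on every ball $\|\cdot\|\le R$ with $R\ge2$, it is bounded by $R^c$ and is $R^c$-Lipschitz.

In the next two definitions, $g$ and $h$ are functions already in the class, and $u$ is essentially linear in its first argument.

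**Definition 2.2** (Linear length ODE). This scheme defines $f$ by $f(0,y)=g(y)$ and
$$f(x+1,y)=f(x,y)+\big(\ell(x+1)-\ell(x)\big)\,u\big(f(x,y),h(x,y),x,y\big).$$

The length increases exactly at the points $x=2^t-1$. So $f(x,y)=z_{\ell(x)}$, where
$$z_0=g(y),\qquad z_{t+1}=z_t+u\big(z_t,h(2^t-1,y),2^t-1,y\big).\tag{2.1}$$

**Definition 2.3** (Robust linear ODE). This scheme defines $f(t,y)=z_t$ by
$$z_0=g(y),\qquad z_{t+1}=z_t+u\big(z_t,h(t,y),t,y\big),$$
provided that $f$ is bounded and the recurrence is stable. Stability means that, for some polynomial $p$, the following holds for all $n$ and $y$, with $\varepsilon=2^{-p(n+\ell(y))}$. If
$$\|\tilde y-y\|,\quad\|\tilde z_0-g(y)\|,\quad\|\tilde h_t-h(t,\tilde y)\|,\quad\|\tilde z_{t+1}-\tilde z_t-u(\tilde z_t,\tilde h_t,t,\tilde y)\|$$
are at most $\varepsilon$ for all $t$, then $\|\tilde z_t-z_t\|\le2^{-n}$ for all $t$.

**Remark.** In [3, Definition 2.7] the last bound is printed as $\varepsilon$. We read it as $2^{-n}$, which is how stability is used there. Taken literally, the error allowed at one step would leave no room for any inherited error. Each step would then be locally constant in the state, hence constant by analyticity. This point concerns only Theorem 1.2.

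**Definition 2.4** (Operation $\mathit{ELim}$). This operation produces $f$ from $\tilde f$ when
$$|\tilde f(m,x,2^X,2^n)-f(m,x)|\le2^{-n}\quad\text{for all }m,X,n\text{ and all }\|x\|\le2^X.$$

## 3. Some basic functions

Let $\mathcal C$ be $\mathbb{LDL}^\circ$ or $\mathbb{RLD}^\circ$. We say that a *family* $(F_n)_{n\in\mathbb N}$ is in $\mathcal C$ if $(N,y)\mapsto F_{\ell(N)}(y)$ is in $\mathcal C$.

Multiplication is not a basic function, and several constructions of [3] are designed to avoid it. It is nevertheless in the class.

**Lemma 3.1.** *The class $\mathbb{LDL}^\circ$ contains all dyadic constants and all $\tanh$-polynomials. For every polynomial $p$, it contains the families $2^{p(n)}$ and $2^{-p(n)}$. If $(F_n)$ is in $\mathcal C$, so is $(F_{p(n)})$.*

*Proof.* Dyadic constants come from $\mathbf 1,+,-,x/2$. For a $\tanh$-polynomial $P$, take $z_0=0$ and $u=P(y)$ in (2.1). Then $f(1,y)=P(y)$.

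The recurrence $z_0=1$, $z_{t+1}=yz_t$ gives the family $y^n$. Compositions and products give $y^{p(n)}$, and we take $y=2$ or $y=1/2$. The last claim follows from $\ell(2^{p(n)}-1)=p(n)$. ∎

Such constants and powers of two may appear in the right-hand side of an ODE, as components of $h$. In particular we may use the sigmoid
$$\theta(s)=\frac{1+\tanh s}2=\frac1{1+e^{-2s}},$$
which takes values in $(0,1)$ and satisfies
$$\theta(s)+\theta(-s)=1,\qquad\theta(-|s|)\le e^{-2|s|},\qquad0<\theta'(s)\le2e^{-2|s|}.\tag{3.1}$$

**Lemma 3.2.** *For each $d$, some family $(\operatorname{Med}_n)$ in $\mathbb{LDL}^\circ$ is within $2^{-n}$ of the median on all of $\mathbb R^{2d+1}$.*

*Proof.* The median of $s_1,\dots,s_{2d+1}$ is $\max_{|J|=d+1}\min_{j\in J}s_j$. This expression uses a fixed number $c$ of binary maxima and minima, each of the form $(a+b\pm|a-b|)/2$. Replace every $|s|$ by $s\tanh(Ks)$. By (3.1),
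$$0\le|s|-s\tanh(Ks)\le2|s|e^{-2K|s|}\le1/K.$$
Since $\max$ and $\min$ are $1$-Lipschitz, the total error is at most $c/K$. Take $K=2^{n+c}$. ∎

**Definition 3.3.** A function $f:\mathbb N^k\times\mathbb R^d\to\mathbb R$ is *$\mathcal C$-approximable* if there are a family $(F_n)$ in $\mathcal C$ and a constant $c$ such that $|F_n(m,x)-f(m,x)|\le c\,2^{-n}$ whenever $\|(m,x)\|\le2^n$.

Shifting $n$ by a constant makes $c=1$. The function $F(m,x,N)=F_{\ell(N+m_1+\dots+m_k)}(m,x)$ is then in $\mathcal C$, and
$$|F(m,x,N)-f(m,x)|\le1/N\quad\text{for all }m,\text{ all }N\ge1\text{ and all }\|x\|\le N.\tag{3.2}$$

## 4. Simulating Turing machines with one linear length ODE

An *affine program* has a fixed vector $z$ of real registers and a finite list of instructions of three kinds:

- assignments $z:=L(z)$;
- jumps "if $\lambda(z)>0$, go to instruction $i$";
- halt.

The maps $L$ and $\lambda$ are affine with dyadic coefficients. Some registers receive the input, the others start at $0$, and one holds the output. A run has *margin* $\delta$ if $|\lambda(z)|\ge\delta$ at every test it executes.

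Fix $0<\delta\le1/4$. Call a real vector *safe* if all its coordinates are at distance at least $\delta$ from $\mathbb Z$.

**Lemma 4.1.** *Let $g:\mathbb Z^j\to\mathbb Z$ be computable in polynomial time. Some affine program maps every safe $v\in\mathbb R^j$ to $g(\lfloor v\rfloor)$, with margin $\delta$, in a number of steps polynomial in $\ell(v)$.*

*Proof.* For a safe real $s$, run the following routine.

```
b := 1
while s > b or s < -b do b := 2b
a := -b
while b > 3/4 do
    if s > a + b then a := a + b
    b := b/2
```

The second loop preserves $a\in\mathbb Z$ and $a<s<a+2b$, and it ends with $b=1/2$. So $a=\lfloor s\rfloor$ after $O(\ell(s))$ steps. Each test compares $s$ with an integer, or a power of two with $3/4$. Hence the margin is $\delta$.

For an integer $a$, the number $a/2+1/4$ is safe. The routine therefore yields $\lfloor a/2\rfloor$, and with it the last bit $a-2\lfloor a/2\rfloor$. A register can thus hold a stack of bits, as the binary digits of an integer after its leading $1$. We have just described popping, and pushing is $a:=2a$ or $a:=2a+1$. Testing a bit, a sign or emptiness compares an integer with a half-integer, with margin $1/2$.

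A Turing machine for $g$, with its symbols coded in binary, is a finite program using two such stacks per tape. Our program computes $\lfloor v\rfloor$, moves the signs and digits of its coordinates to the stacks, and runs the machine. It then pushes the output digits into a register holding $0$, and applies the sign. All integers involved have polynomial length, so each stack operation takes polynomially many steps. ∎

The next lemma contains the only error analysis of the simulation.

**Lemma 4.2.** *For every affine program there is a family $(G_n)$ in $\mathbb{LDL}^\circ$ with the following property. If $\|v\|\le2^n$ and the run on $v$ halts within $n$ steps with margin $\delta$, then $G_n(v)$ is within $2^{-n}$ of the output.*

*Proof.* Add registers holding the number of the current instruction, in binary with digits $\pm1$. Add one more holding the value $\lambda(z)$ that this instruction tests, or $1$ if it is not a test. Call these new registers $z^{(1)},\dots,z^{(r)}$.

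Along the run they have absolute value at least $\delta$. Their sign vector $\sigma\in\{\pm1\}^r$ determines the current instruction and the next one. So one step, including the update of the new registers, has the form $z\mapsto L_\sigma(z)$, with $L_\sigma$ affine with dyadic coefficients. We let $L_\sigma$ be the identity for halting and unused instruction numbers.

Let $z_0,z_1,\dots$ be the exact states. The state $z_0$ is affine in $v$, and each $L_\sigma$ multiplies $1+\|z\|$ by at most a constant. So there is $C\ge2$, depending only on the program, such that every $L_\sigma$ is $C$-Lipschitz and $\|L_\sigma(z_t)\|\le C^{n+1}$ for all $\sigma$ and all $t\le n$.

Now put $\tilde z_0=z_0$ and
$$\tilde z_{t+1}=\sum_\sigma w_\sigma(\tilde z_t)\,L_\sigma(\tilde z_t),\qquad w_\sigma(z)=\prod_{i=1}^r\theta\big(K\sigma_iz^{(i)}\big),\tag{4.1}$$
where $K=2^{c(n+1)}$ for an integer $c$ chosen below. In the weights, the state occurs only under $\tanh$. Hence (4.1) has the form (2.1), and the family $(\tilde z_n)$ is in $\mathbb{LDL}^\circ$.

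The weights are positive and sum to $1$. Let $E_t=\|\tilde z_t-z_t\|$. If $E_t\le\delta/2$, then by (3.1) the sign vector of $z_t$ has weight at least $1-re^{-K\delta}$. Replacing $L_\sigma(\tilde z_t)$ by $L_\sigma(z_t)$ in (4.1) costs at most $CE_t$, so
$$E_{t+1}\le CE_t+2rC^{n+1}e^{-K\delta}.$$
Since $E_0=0$, for $t\le n$ and as long as the earlier errors are at most $\delta/2$, we get
$$E_t\le2rC^{2n+1}e^{-K\delta}\le\frac{2rC^{2n+1}}{K\delta}.$$
For $c$ large enough, this is at most $\delta\,2^{-n-1}$ for every $n$. By induction the bound then holds for all $t\le n$. Let $G_n(v)$ be the output coordinate of $\tilde z_n$. ∎

Combine the two lemmas, replacing $n$ by a polynomial that bounds both $n$ and the running time. This gives:

**Proposition 4.3.** *If $g:\mathbb Z^j\to\mathbb Z$ is computable in polynomial time, some family $(G_n)$ in $\mathbb{LDL}^\circ$ satisfies $|G_n(v)-g(\lfloor v\rfloor)|\le2^{-n}$ for all safe $v$ with $\|v\|\le2^n$.*

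## 5. Going from integers to reals

We first recall that a real function can be read off a fine grid.

**Lemma 5.1.** *Let $f:\mathbb N^k\times\mathbb R^d\to\mathbb R$ be in $\mathbf{FPTIME}$ (resp. $\mathbf{FPSPACE}$). There are a polynomial $p$ and a function $g:\mathbb Z^{k+d+1}\to\mathbb Z$, computable in polynomial time (resp. space), such that*
$$|g(m,a,2^n)-2^nf(m,x)|\le1\quad\text{whenever }\|(m,x)\|\le2^n\text{ and }\|a-2^{p(n)}x\|\le2d.$$

*Proof.* Let the polynomial $q(n)$ bound the queries made at precision $n$ on inputs of norm at most $2^n$. Put $p=q+c$, where $2^c\ge4d$.

Let $g(m,a,2^n)$ be the output of the machine when each query $j$ is answered by rounding $x'=2^{-p(n)}a$ to a nearest point of $2^{-j}\mathbb Z^d$. On arguments not of this form, put $g=0$. These answers form an oracle for $x'$, so $g$ has the stated complexity.

For $j\le q(n)$, the answer is within $2^{-j-1}+2^{-q(n)-1}\le2^{-j}$ of $x$. These answers therefore extend to an oracle for $x$, on which the machine has the same run. ∎

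**Theorem 5.2.** *Every $f:\mathbb N^k\times\mathbb R^d\to\mathbb R$ in $\mathbf{FPTIME}$ is $\mathbb{LDL}^\circ$-approximable.*

*Proof.* Fix a positive dyadic $\delta\le1/(4d+4)$. Take $p$ and $g$ from Lemma 5.1, and $(G_n)$ from Proposition 4.3. For $\|(m,x)\|\le2^n$, consider the points
$$v_j=\big(m,\ 2^{p(n)}x,\ 2^n\big)+2j\delta\,(1,\dots,1),\qquad j=1,\dots,2d+1.$$
Their norms are at most $2^{n'}$, where $n'=n+p(n)+1$.

The shifts $2j\delta$ lie in $[2\delta,1-2\delta]$. So the coordinates coming from $m$ and $2^n$ are always safe, and $\lfloor v_j\rfloor=(m,a,2^n)$ with each $a_i$ within $1$ of $2^{p(n)}x_i$.

Two different shifts are at least $2\delta$ apart modulo $1$. So each of the other $d$ coordinates is unsafe for at most one $j$. Hence at least $d+1$ of the points $v_j$ are safe, and for these
$$|2^{-n}G_{n'}(v_j)-f(m,x)|\le2\cdot2^{-n}.$$

An interval that contains $d+1$ out of $2d+1$ numbers contains their median, whatever the others are. Therefore
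$$F_n(m,x)=\operatorname{Med}_n\big(2^{-n}G_{n'}(v_1),\dots,2^{-n}G_{n'}(v_{2d+1})\big)$$
is within $3\cdot2^{-n}$ of $f(m,x)$. This family is in $\mathbb{LDL}^\circ$ by Lemmas 3.1 and 3.2. ∎

## 6. Going from time to space

Stability must hold at all times and for all values of the parameters. For our two recurrences, it is enough to consider additive errors.

**Lemma 6.1.** *Let $z_0=0$ and $z_{t+1}=z_t+u(z_t,h(t,y),y)$, with $u$ essentially linear and $h\in\mathbb{RLD}^\circ$. Let $M=M(y)$ satisfy $2\le M\le2^{\operatorname{poly}(\ell(y))}$, with $M$ and $1/M$ in $\mathbb{LDL}^\circ$. Assume that $h$ and $M$ do not depend on the real coordinates of $y$, and that for all $t$ and $y$:*

1. *$|z_t|\le M$ and $\|h(t,y)\|\le M$;*
2. *adding errors of size at most $\eta\le1/M$ to the initial value and to every step moves $z_t$ by at most $M\eta$.*

*Then $(t,y)\mapsto z_t$ is in $\mathbb{RLD}^\circ$.*

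*Proof.* Append $M$ and $1/M$ to $h$. Then $z_t/M$ is bounded by $1$ and solves an essentially linear recurrence, which satisfies condition 2 for $\eta\le M^{-2}$.

Perturb this recurrence as in Definition 2.3, with $\varepsilon<1$. The integer coordinates of $y$ cannot change, so $h(t,\tilde y)=h(t,y)$. While the perturbed solution is within $1$ of the true one, (L) shows that all the perturbations amount to an additive error $\eta\le2^{\operatorname{poly}(\ell(y))}\varepsilon$ per step.

A suitable polynomial $p$ makes $\eta\le2^{-n}M^{-2}$. By induction on $t$, the perturbed solution then stays within $2^{-n}$ of the true one. So $z_t/M$ is in $\mathbb{RLD}^\circ$, and we multiply by $M$. ∎

The first recurrence follows a computation. It holds the code of a configuration until the clock $t$ reaches that code, and then jumps to the next one.

**Proposition 6.2.** *For every $g:\mathbb N^k\to\mathbb Z$ in $\mathbf{FPSPACE}$, some $G\in\mathbb{RLD}^\circ$ satisfies $|G-g|\le1/4$ everywhere.*

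*Proof.* Write $g$ as a difference of two nonnegative functions. It then suffices to reach error $1/8$ when $g\ge0$.

Take a machine for $g$ with a read-only input tape. Choose a polynomial $q$ so that $S=2^{q(\ell(m_1+\dots+m_k))}\ge8$ exceeds $g(m)$ and the codes of all configurations in the run on $m$. Code the initial configuration by $0$. No configuration repeats, so the run $C_0,C_1,\dots$ halts in fewer than $S$ steps. Put $N=2S^2\ge128$.

*The exact recurrence.* For $t=iS+C$ with $0\le i,C<S$, let
$$\nu(t,m)=\begin{cases}(i+1)S+C'&\text{if }C\text{ has a successor }C'<S,\\ S^2+b&\text{if }C\text{ is halting with output }0\le b<S.\end{cases}$$
In all other cases let $\nu(t,m)=0$. Then $\nu$ is computable in polynomial time and $0\le\nu<N$. Define
$$c_0=0,\qquad c_{t+1}=\begin{cases}\nu(t,m)&\text{if }c_t\le t,\\ c_t&\text{otherwise.}\end{cases}$$
This sequence keeps the value $iS+C_i$ until $t$ reaches it, and then jumps forward. The jump from the halting configuration occurs before time $S^2$, so $c_{S^2}=S^2+g(m)$.

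*The analytic recurrence.* Theorem 5.2 and (3.2) give functions $\nu_t$ and $\tau_t$ of $(t,m)$ in $\mathbb{LDL}^\circ$, within $N^{-2}$ of $\nu(t,m)$ and of $\min(t,N)+\frac12$ respectively. Put
$$z_0=0,\qquad z_{t+1}=\Phi_t(z_t),\qquad\Phi_t(z)=z+\theta\big(N(\tau_t-z)\big)(\nu_t-z).$$
This is essentially linear. Each step is a convex combination of $z_t$ and $\nu_t$, so $|z_t|\le N$.

On $I_t=[c_t-\frac14,c_t+\frac14]$ we have $|\nu_t-z|\le N$ and $|\tau_t-z|\ge1/8$. Moreover $\tau_t-z>0$ exactly when $c_t\le t$. By (3.1),
$$|\Phi_t(c_t)-c_{t+1}|\le N^{-2}+Ne^{-N/4}\le2N^{-2}.$$
Likewise, on $I_t$ the derivative $\Phi_t'$ is within $(1+2N^2)e^{-N/4}\le1/N$ of $0$ if $c_t\le t$, and of $1$ otherwise. Since $c_t<N$, the map $\Phi_t$ is $\Lambda_t$-Lipschitz on $I_t$, where $\Lambda_t=1+1/N$ for $t<N$ and $\Lambda_t=1/2$ for $t\ge N$.

*The errors.* If $E_0\le\eta$ and $E_{t+1}\le\Lambda_tE_t+\eta$, then $E_t\le3N\eta$ for all $t$. Indeed $E_t\le e(N+1)\eta\le3N\eta$ up to time $N$, and later steps preserve the bound. We apply this twice.

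- With $\eta=2N^{-2}$, it gives $|z_t-c_t|\le6/N\le1/8$.
- If $\tilde z_t$ is computed with additive errors at most $\eta\le1/(32N)$, it gives $|\tilde z_t-z_t|\le3N\eta\le1/8$.

In both cases the bound at time $t$ keeps the points in $I_t$, which justifies the next step of the induction. Lemma 6.1 now applies with $M=32N$. Take $G(m)=z_{S^2}-S^2$. ∎

The second recurrence handles real arguments. It scans the whole grid and retains the values found near $x$.

**Theorem 6.3.** *Every $f:\mathbb N^k\times\mathbb R^d\to\mathbb R$ in $\mathbf{FPSPACE}$ is $\mathbb{RLD}^\circ$-approximable.*

*Proof.* Adding a dummy argument if necessary, assume $d\ge1$. Take $p$ and $g$ from Lemma 5.1. We may set $g(m,a,2^n)=0$ when $\|m\|>2^n$.

Let $a_0,\dots,a_{T-1}$ list the points of $\mathbb Z^d$ of norm at most $2^{n+p(n)}$ in lexicographic order, and extend the list periodically. Proposition 6.2 gives families $\alpha_t$ and $\beta_t$ of functions of $(t,m)$ in $\mathbb{RLD}^\circ$, within $1/4$ of $a_t$ and of $g(m,a_t,2^n)$ respectively. Choose $B$ and $K$ of the form $2^{\operatorname{poly}(n)}$, with $|\beta_t|\le B$ for all $t,m$ and $K\ge3BT$.

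Write $v=2^{p(n)}x$, and let $\|\cdot\|_2$ be the Euclidean norm. Put
$$z_0=0,\qquad z_{t+1}=\Big(1-\frac1K\Big)(1-w_t)\,z_t+w_t\beta_t,\qquad w_t=\theta\big(K(d-\|v-\alpha_t\|_2^2)\big).$$
The expression $w_t$ is part of $u$, so $h$ does not involve $x$. For every $x$, we have $|z_t|\le B$, and each step is affine in $z_t$ with slope in $[0,1-1/K]$. Additive errors of size $\eta$ therefore accumulate to at most $K\eta$. Lemma 6.1 applies with $M=K$.

Now let $\|(m,x)\|\le2^n$. Let $J$ be the closed interval of radius $5/4$ around $2^nf(m,x)$, and let $D_t$ be the distance from $z_t$ to $J$. The factor $1-1/K$ changes each step by at most $B/K$. There are two cases.

- If $\|v-a_t\|\le2d$, then $\beta_t\in J$. By convexity, $D_{t+1}\le D_t+B/K$.
- Otherwise $\|v-\alpha_t\|_2^2\ge2d$, so $w_t\le e^{-2K}\le1/K$. Hence $D_{t+1}\le D_t+3B/K$.

For some $t<T$ we have $\|v-a_t\|\le1/2$. At that time $\beta_t\in J$ and $\|v-\alpha_t\|_2^2\le9d/16$, so $1-w_t\le e^{-7K/8}\le1/K$. This gives $D_{t+1}\le|z_{t+1}-\beta_t|\le2B/K$.

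Consequently $D_T\le3BT/K\le1$, and $F_n=2^{-n}z_T$ is within $3\cdot2^{-n}$ of $f(m,x)$. ∎

## 7. Proofs of the main theorems

**Proposition 7.1.** *We have $\overline{\mathbb{LDL}^\circ}\subseteq\mathbf{FPTIME}$ and $\overline{\mathbb{RLD}^\circ}\subseteq\mathbf{FPSPACE}$.*

*Proof.* We use induction on the definition of a function. The basic functions and multiplication are computable in polynomial time.

*Composition.* Answer the queries of the outer machine by running the inner ones, and recover integer arguments by rounding. Queries and intermediate values have polynomial size, so both classes are preserved. In particular, $\tanh$-polynomials are computable in polynomial time.

*Linear length ODE.* Let $s=\ell(x,y)$, and write $u=A\cdot z+B$ in (2.1). The values of $g$ and $h$ involved are bounded by $2^{\operatorname{poly}(s)}$. Since $|\tanh|\le1$, so are $A$ and $B$, whatever $z$ is. Thus
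$$1+\|z_{t+1}\|\le2^{\operatorname{poly}(s)}(1+\|z_t\|).$$
There are at most $s$ steps, so all the $z_t$ are bounded by $2^{\operatorname{poly}(s)}$.

By (L), each step is $\Lambda$-Lipschitz within distance $1$ of $z_t$, for some $\Lambda=2^{\operatorname{poly}(s)}\ge2$. Compute the initial value and each step with error at most $2^{-n}\Lambda^{-s-1}$. The accumulated error then stays below $2^{-n}$. This takes at most $s+1$ evaluations, at polynomial precision, on numbers of polynomial size.

*Robust linear ODE (for space).* Run the recurrence, computing the initial value and each step with error at most $2^{-p(n+\ell(y))}$. By stability, every computed value is within $2^{-n}$ of the true one. Between steps we store only the counter and the current value. The latter is bounded, so it has polynomially many bits.

*Effective limit.* Use the oracle to find $X=\ell(x)+O(1)$ with $\|x\|\le2^X$. Evaluate $\tilde f(m,x,2^X,2^{n+2})$ within $2^{-n-2}$, and round to the nearest multiple of $2^{-n}$. ∎

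*Proof of Theorems 1.1 and 1.2.* Let $f$ be in $\mathbf{FPTIME}$ (resp. $\mathbf{FPSPACE}$). Theorem 5.2 (resp. Theorem 6.3) gives a function $F$ in $\mathbb{LDL}^\circ$ (resp. $\mathbb{RLD}^\circ$) satisfying (3.2). Then $f$ is obtained by a single $\mathit{ELim}$ from
$$\tilde f(m,x,N_1,N_2)=F(m,x,N_1+N_2).$$
If $f$ maps $\mathbb N^k$ to $\mathbb N$, it is the discrete part of $m\mapsto F(m,8)$.

The converse inclusions follow from Proposition 7.1. For a discrete part, compute the underlying function within $1/8$ and round to the nearest integer. ∎
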